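\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Simple normality of continued fractions]{Simple Normality of Continued Fractions under Rational Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mend\`es France asked whether multiplication by a non-zero rational number preserves simple normality of continued fractions. We show that only $\pm1$ do. In fact, let $R$ be a finite set of positive rationals and let $k\geqslant1$. There is a set of numbers $x$ of Hausdorff dimension one such that, for $r\in R$, all blocks of length at most $k$ occur in $rx$ with their Gauss frequencies, while for every other positive rational $r$ some digit of $rx$ has no frequency. For single digits, the result extends to all rational M\"obius maps. For blocks of length three, this extension is false.
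\end{abstract}

\maketitle

\section{Introduction}

Consider the continued fraction expansion $x=[a_0;a_1,a_2,\dots]$ of an irrational number. We call the $a_i=a_i(x)$ the digits of $x$. For a finite word $u$ over $\N=\{1,2,\dots\}$, let $\tau_u(x,n)$ be the number of occurrences of $u$ in $a_1\cdots a_n$. Let $I(u)\subset(0,1)$ be the cylinder of numbers whose digits begin with $u$, and let
$$\mu(u)=\frac1{\log 2}\int_{I(u)}\frac{\mathrm{d}t}{1+t}$$
be its Gauss measure. The number $x$ is \emph{$k$-normal} if
$$\lim_{n\to\infty}\frac{\tau_u(x,n)}{n}=\mu(u)\quad\text{for all words $u$ of length at most $k$}.$$
It is \emph{simply normal} if it is $1$-normal, and \emph{normal} if it is $k$-normal for all $k$. Almost every number is normal. We call $x$ \emph{irregular} if $\tau_d(x,n)/n$ has no limit for some digit $d$.

Mend\`es France asked whether $rx$ is simply normal whenever $x$ is simply normal and $r$ is a non-zero rational (\cite{Mauduit}; see also \cite[Section 1]{Vandehey}). This paper answers the question. The expansions of $x$ and $-x$ have a common tail, so it is enough to consider $r>0$.

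\begin{theorem}\label{main}
Let $R$ be a finite set of positive rationals and let $k\geqslant1$. The set of irrational $x\in(0,1)$ such that
\begin{enumerate}
\item[(i)] $rx$ is $k$-normal for every $r\in R$,
\item[(ii)] $rx$ is irregular for every positive rational $r\notin R$,
\end{enumerate}
has Hausdorff dimension $1$.
\end{theorem}

Here are two special cases. With $R=\{1\}$ and $k=1$, we get a negative answer to the question, and one number $x$ serves as a counterexample for all $r\neq\pm1$. With $R=\{1,4\}$, we see that no finite order of normality of both $x$ and $4x$ forces $2x$ to be simply normal. The sets in Theorem \ref{main} are Lebesgue null. We do not know which infinite sets $R$ can occur.

The proof starts from an idea of Fan, Li and Ma \cite[Sections 3 and 4]{FLiM}. They take a generic point, called a seed, and replace its digits at a sparse set of places by large digits. The frequencies are unchanged, and the dimension of the resulting set can be estimated. We also replace a few digits of a seed by large ones, and we follow the effect on the multiples of $x$. A large digit $a_i$ of $x$ reappears in $2x$ roughly doubled if the denominator $q_{i-1}$ of the preceding convergent is even, and roughly halved if $q_{i-1}$ is odd. Exchanging two different large digits of the same parity, one at a place of each kind, thus preserves the digit counts of $x$ but can change those of $2x$.

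In general, a suitable replacement of one large digit of $x$ changes exactly one digit in each of finitely many given multiples. We combine such replacements so that their effects cancel on every $r\in R$ but not on a chosen $r_0\notin R$. The cancellation comes from an identity between $p$-adic lattices. Replacements of density zero would leave all multiples normal, by the theorem of Vandehey recalled below. We therefore use a small positive density, which costs only a small amount of dimension.

In 1949, Wall \cite{Wall} showed that rational affine maps preserve normality in an integer base. Rauzy \cite{Rauzy} determined all translations with this property; see \cite{BD,Manai} for recent work on other operations. Becher, Bugeaud and Slaman \cite{BBS} described the sets of bases in which a number can be simply normal. For continued fractions, the digits of a rational multiple can be computed by a rule of Hurwitz for $2x$ (see \cite[Section 4.5.3]{Knuth}) and by Raney's automata \cite{Raney} in general. Bugeaud \cite[Problem 10.56]{Bugeaud} restated the question of Mend\`es France with normality in place of simple normality. Vandehey \cite{Vandehey} solved that version: every rational M\"obius map preserves normality. His theorem is the closest result to ours, and Theorem \ref{main} shows that its hypothesis cannot be cut off at any block length. The original question is recalled in \cite{AJM,AMV}, and we know of no earlier answer to it. The dimension of the set of numbers with prescribed digit frequencies was found by Fan, Liao and Ma \cite{FLM}.

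The method also applies to M\"obius maps. Put $G=\PGL_2(\Q)$ and $\Gamma=\PGL_2(\Z)$, and let $\V=\Gamma\backslash G$ be the set of classes $[M]=\Gamma M$. By Serret's theorem \cite[Theorem 175]{HW}, the tail of the expansion of $Mx$ depends only on $x$ and $[M]$.

\begin{theorem}\label{mobius}
Let $S\subset\V$ be finite. The set of irrational $x\in(0,1)$ such that $Mx$ is simply normal when $[M]\in S$, and irregular when $[M]\notin S$, has Hausdorff dimension $1$. In particular, an element of $\PGL_2(\Q)$ preserves simple normality if and only if it belongs to $\PGL_2(\Z)$.
\end{theorem}

Thus adding a non-integer rational does not preserve simple normality either. Unlike Theorem \ref{main}, Theorem \ref{mobius} does not extend to blocks of arbitrary length.

\begin{theorem}\label{relation}
Let $x$ be $3$-normal. If two of the numbers $2x$, $x/2$ and $(x+1)/2$ are simply normal, then so is the third.
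\end{theorem}

Section 2 contains the preliminaries, including the effect of replacing one large digit. In Section 3 we find replacements whose effects cancel on $R$. They are applied to a seed in Section 4. Section 5 gives the lower bound for the dimension and completes the proof of Theorem \ref{main}. Theorems \ref{mobius} and \ref{relation} are proved in Section 6.

\section{Preliminaries}

We first fix the notation for continued fractions and for the classes in $\V$. Then we study the replacement of one digit, and show that a typical number has many places where it can be made.

\subsection{Continued fractions}
Let $p_i/q_i$ be the convergents of $x$, with $p_{-1}=1$ and $q_{-1}=0$. For $i\geqslant1$, put
$$g_i(x)=\begin{pmatrix}p_{i-1}&p_{i-2}\\ q_{i-1}&q_{i-2}\end{pmatrix},\qquad A(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},$$
so that $g_{i+1}=g_iA(a_i)$. Matrices act by M\"obius maps, and we write
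$$\theta_i(x)=g_i^{-1}x=[a_i;a_{i+1},\dots],\qquad \eta_i(x)=g_i^{-1}\infty=-[0;a_{i-1},\dots,a_1].$$
For a word $w$ of length $|w|$, let $q(w)$ be the denominator of $[0;w]$. The following estimates are standard \cite{Khinchin}:
\begin{equation}\label{cyl}
\frac1{2q(w)^2}\leqslant|I(w)|\leqslant\frac1{q(w)^2},\qquad q(w)\geqslant2^{(|w|-1)/2},\qquad q(vw)\leqslant2q(v)q(w).
\end{equation}
For a digit $a$, the ratio $q(vaw)/(q(v)q(w))$ is the sum of $a$ and two numbers in $[0,1]$. Hence
\begin{equation}\label{digit}
a\,q(v)q(w)\leqslant q(vaw)\leqslant3a\,q(v)q(w).
\end{equation}
We shall also use L\'evy's law: for almost every $x$,
$$\lim_{n\to\infty}\frac{\log q_n}n=\frac{\pi^2}{12\log2}<1.2.$$
The next lemma is \cite[Theorem 172]{HW}.

\begin{lemma}\label{reduced}
Let $y$ be irrational and $\gamma\in\Gamma$. If $-1<\gamma^{-1}\infty<0$ and $\gamma^{-1}y>1$, then $\gamma=g_j(y)$ for some $j$. The index $j$ and the digits $a_0(y),\dots,a_{j-1}(y)$ depend only on $\gamma$.
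\end{lemma}

\subsection{Classes of rational M\"obius maps}
Choose once and for all an integer matrix with coprime entries in each class. We write $M\in F$, for $F\subset\V$, when $M$ is the chosen matrix of a class in $F$. The absolute value of its determinant is the \emph{level} of the class. For finite $F$, let $N_F$ be the product of the levels of its elements.

By the Hermite normal form, $[M]$ contains an upper triangular integer matrix whose diagonal entries are positive and have product equal to the level. So $[M]$ contains an affine map
$$B_M(t)=st+b,\qquad s\in\Q_{>0},\quad b\in\Q.$$
It is unique up to adding an integer to $b$, and the product of $s$ and the level is an integer. If $M\in F$ and $g,g'\in\GL_2(\Z)$, then $[Mg]$ has the same level as $[M]$, and
\begin{equation}\label{cong}
g\equiv g'\pmod{N_F}\quad\Longrightarrow\quad[Mg]=[Mg'].
\end{equation}
Indeed, $Mg'g^{-1}M^{-1}$ is then an integer matrix of determinant $\pm1$.

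We also identify $[M]$ with the lattice $\Z^2M\subset\Q^2$ of row vectors, taken up to homothety. The class $[Mh]$ corresponds to $(\Z^2M)h$. A positive rational $r$ is viewed as the map $t\mapsto rt$, with lattice $\Lambda_r=r\Z e_1+\Z e_2$. Distinct positive rationals have distinct classes.

\subsection{Replacement of one large digit}
Let $u,v$ be irrational numbers with $v-u>2$. Define positive integers $c_i$, $i\in\Z$, by
$$v-\lceil u\rceil=[c_0;c_1,c_2,\dots],\qquad \lceil u\rceil-u=[0;c_{-1},c_{-2},\dots],$$
and let
$$W_k(u,v)=c_{-k+1}\cdots c_0\cdots c_{k-1}.$$
This word does not change if the same integer is added to $u$ and $v$. Its middle digit is $W_1(u,v)=\lfloor v\rfloor-\lceil u\rceil$.

Let $F\subset\V$ be finite. An \emph{$F$-move} is a quadruple $\m=(h,\eta,\theta,\theta')$, where $h\in G$ and $\eta,\theta,\theta'$ are irrational, such that
\begin{enumerate}
\item[(M1)] $B_h\theta'-B_h\theta$ is a non-zero multiple of $N_F$;
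\item[(M2)] $B_{Mh}\theta$ and $B_{Mh}\theta'$ exceed $B_{Mh}\eta+2$, for $M\in F$ and for $M$ the identity.
\end{enumerate}
Its \emph{effect of order $k$} on $M\in F$ is
$$\Delta_k(\m,M)=\langle W_k(B\eta,B\theta')\rangle-\langle W_k(B\eta,B\theta)\rangle,\qquad B=B_{Mh}.$$
This is an element of the free abelian group with one generator $\langle W\rangle$ for each word $W$ of length $2k-1$. Exchanging $\theta$ and $\theta'$ gives the \emph{reverse} move, which has the opposite effect.

Every move can be carried out by changing one digit.

\begin{proposition}\label{one}
Let $\m=(h,\eta,\theta,\theta')$ be an $F$-move and let $k\geqslant1$. There exist a matrix $\kappa\in\GL_2(\Z)$, a word $w$ of odd length $2L+1$ with middle digit $a$, a digit $a'\equiv a\pmod{N_F}$ and a constant $C$ with the following property.

Let $x\in(0,1)$ be irrational, and let $i>L$ satisfy
$$g_i(x)\equiv\kappa\pmod{N_F},\qquad a_{i-L}(x)\cdots a_{i+L}(x)=w.$$
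Let $x'$ be obtained from $x$ by replacing $a_i(x)$ with $a'$. Then for each $M\in F$ there is an index $j\geqslant k$ such that, with $B=B_{Mh}$:
\begin{enumerate}
\item[(i)] the expansions of $Mx$ and $Mx'$ differ at the index $j$ and nowhere else;
\item[(ii)] their words of length $2k-1$ centred at $j$ are $W_k(B\eta,B\theta)$ and $W_k(B\eta,B\theta')$ respectively;
\item[(iii)] if $y\in(0,1)$ is irrational and has the same first $i+L$ digits as $x'$, then $My$ and $Mx'$ have the same digits of index at most $j+k-1$;
\item[(iv)] $j\leqslant3\log q_{i-1}(x)+C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $B_h$ so that $-1<B_h\eta<0$, and write $h=\kappa B_h$. Put
$$w=W_{L+1}(B_h\eta,B_h\theta),\qquad a=\lfloor B_h\theta\rfloor,\qquad a'=\lfloor B_h\theta'\rfloor,$$
where $L$ will be taken large. By (M1), $a'-a=B_h\theta'-B_h\theta$ is a non-zero multiple of $N_F$. Below, $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly in $x$ and $i$. By \eqref{cyl},
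$$\eta_i(x)=B_h\eta+o(1),\qquad\theta_i(x)=B_h\theta+o(1).$$

Fix $M\in F$ and normalize $B$ so that $-1<B\eta<0$. The affine map $E=BB_h^{-1}$ belongs to $[M\kappa]$. By \eqref{cong}, we can write $Mg_i=\gamma E$ with $\gamma\in\Gamma$. If $M^{-1}\infty$ is a rational number with denominator $n$, then for $q_{i-1}>n$ we have
$$|g_i^{-1}M^{-1}\infty-\eta_i(x)|=\frac1{q_{i-1}\,|q_{i-1}M^{-1}\infty-p_{i-1}|}\leqslant\frac n{q_{i-1}}=o(1).$$
If $M^{-1}\infty=\infty$, the left side is zero. In both cases
$$\gamma^{-1}\infty=B\eta+o(1),\qquad\gamma^{-1}Mx=E\theta_i(x)=B\theta+o(1).$$
Let $s$ be the slope of $E$. Since $sN_F\in\Z$, the number
$$\gamma^{-1}Mx'-\gamma^{-1}Mx=s(a'-a)=B\theta'-B\theta$$
is a non-zero integer.

By (M2), both $B\theta$ and $B\theta'$ exceed $1$. So, for large $L$, Lemma \ref{reduced} gives $\gamma=g_j(Mx)=g_j(Mx')$ for some $j$. The two complete quotients of index $j$ differ by a non-zero integer, which proves (i).

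The numbers $B\eta$, $B\theta$ and $B\theta'$ are irrational. Hence, for large $L$, the numbers $-\eta_j(Mx)$, $\theta_j(Mx)$ and $\theta_j(Mx')$ have the same digits of index at most $k$ as $-B\eta$, $B\theta$ and $B\theta'$ respectively. This gives $j\geqslant k$ and (ii). For $y$ as in (iii), we have $g_i(y)=g_i(x)$ and $\gamma^{-1}My=B\theta'+o(1)$, so the same argument gives (iii).

Finally, $\gamma\infty=M(p_{i-1}/q_{i-1})$ is the convergent of $Mx$ of index $j-1$. Its denominator is at least $2^{(j-2)/2}$ and at most a constant times $q_{i-1}$. As $2/\log2<3$, we obtain (iv).
\end{proof}

\subsection{Typical numbers}
Fix $N\geqslant1$. A \emph{state} is an element of the image of $\GL_2(\Z)$ in $\GL_2(\Z/N\Z)$. The state of $x$ at the place $i$ is $g_i(x)\bmod N$. The matrices $A(a)$, $a\in\N$, generate $\GL_2(\Z)$, because they have determinant $-1$ and
$$A(2)A(1)^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A(1)^{-1}A(2)=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
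The states form a finite group, so these matrices also generate it as a semigroup. Thus any state can be reached from any other by reading a suitable word.

The following weak form of the equidistribution of states (compare \cite{JL,Vandehey}) is enough for us.

\begin{lemma}\label{good}
For each state $\kappa$, let $u_\kappa$ be a word, all these words having the same length $K$. Call the block $a_{mK+1}(x)\cdots a_{mK+K}(x)$ \emph{good} if it equals $u_\kappa$, where $\kappa$ is the state of $x$ at $mK+1$. There is $c>0$ such that, for almost every $x\in(0,1)$ and all large $n$, at least $cn$ good blocks lie in the range of places $(n,2n]$.
\end{lemma}

\begin{proof}
Let $X_m$ be the indicator that the block starting at $mK+1$ is good. Let $Y_m$ be its conditional expectation, for Lebesgue measure, given the first $mK$ digits. These digits determine the state at $mK+1$. By \eqref{cyl}, we have $|I(vu)|\geqslant|I(v)|/(8q(u)^2)$, so $Y_m$ is bounded below by a constant $c_0>0$. The strong law for bounded martingale differences gives $\sum_{m\leqslant n}(X_m-Y_m)=o(n)$ almost everywhere. We may therefore take $c=c_0/(2K)$.
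\end{proof}

\section{The construction of separating moves}

Let $S\subset\V$ be finite, let $M_0\in\V\setminus S$, and put $F=S\cup\{M_0\}$. We say that a finite list $\m_1,\dots,\m_\ell$ of $F$-moves \emph{separates $M_0$ from $S$ at order $k$} if
\begin{equation}\label{sep}
\sum_{\nu=1}^\ell\Delta_k(\m_\nu,M)=0\quad\text{for all }M\in S,\qquad\sum_{\nu=1}^\ell\Delta_1(\m_\nu,M_0)\neq0.
\end{equation}
In this section we find such lists for rational multiples.

\begin{proposition}\label{sepmult}
Let $R$ be a finite set of positive rationals, let $r_0\notin R$ be a positive rational and let $k\geqslant1$. Then some list of moves separates $r_0$ from $R$ at order $k$.
\end{proposition}

The cancellation is supplied by the next lemma, in which the sums are taken in the free abelian group on $\V$.

\begin{lemma}\label{ring}
For $R$ and $r_0$ as above, there are integers $c_h$, $h\in G$, only finitely many of them non-zero, such that
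$$\sum_hc_h[rh]=0\quad\text{for all }r\in R,\qquad\sum_hc_h[r_0h]\neq0.$$
\end{lemma}

\begin{proof}
Replacing $r$ by $r/r_0$ and $h$ by $r_0h$, we may suppose that $r_0=1$.

We first work at one prime $p$. The group ring of $\SL_2(\Q_p)$ acts on the right on formal sums of lattices in $\Q_p^2$. For a primitive vector $v\in\Z^2$ and $n\geqslant1$, let $L_n(v)=\Z_pv+p^n\Z_p^2$. Put
$$\sigma_1=\begin{pmatrix}0&-1\\1&1\end{pmatrix},\qquad\sigma_2=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\upsilon_p=\begin{pmatrix}1&1/p\\0&1\end{pmatrix}.$$
We have $e_1\sigma_1=-e_2$, $e_1\sigma_2=e_1$ and $e_2\sigma_1=e_2\sigma_2=e_1+e_2$. So the formal sum $\omega=1+\sigma_1-\sigma_2$ satisfies
$$\Z_p^2\,\omega=\Z_p^2,\qquad L_n(e_1)\,\omega=L_n(e_2),\qquad L_n(e_2)\,\omega=L_n(e_2).$$
The matrix $\upsilon_p$ fixes every $L_n(e_2)$ with $n\geqslant1$, but it does not fix $\Z_p^2$. Hence $\omega_p=\omega(1-\upsilon_p)$ satisfies
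\begin{equation}\label{local}
L_n(e_1)\,\omega_p=L_n(e_2)\,\omega_p=0,\qquad\Z_p^2\,\omega_p=\Z_p^2-\Z_p^2\upsilon_p\neq0.
\end{equation}
The completion of $\Lambda_r$ at $p$ is $L_n(e_2)$ if $r$ has $p$-adic valuation $n>0$. It is $p^{-n}L_n(e_1)$ if the valuation is $-n<0$. In both cases it is annihilated by $\omega_p$.

Let $P$ be the product of the primes occurring in the elements of $R$, and expand $\bigotimes_{p\mid P}\omega_p$ as a signed sum of tuples $(h_p)_{p\mid P}$. The group $\SL_2(\Z[1/P])$ is dense in $\prod_{p\mid P}\SL_2(\Q_p)$, because the latter is generated by elementary matrices and $\Z[1/P]$ is dense in $\prod_{p\mid P}\Q_p$. Stabilizers of lattices are open. So each tuple may be replaced by one matrix $h\in\SL_2(\Z[1/P])$ that acts as $h_p$ on the completion of $\Lambda_r$ at $p$, for all $p\mid P$ and all $r\in R\cup\{1\}$. Let $\sum_hc_hh$ be the resulting sum.

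A lattice in $\Q^2$ is determined by its completions, and $\Lambda_rh$ has completion $\Z_p^2$ for $p\nmid P$. Thus the formal sum $\sum_hc_h\Lambda_rh$ is the tensor product of the local sums. For $r\in R$ we have $r\neq1$, so one factor vanishes. For $r=1$, by \eqref{local}, the product is a non-empty signed sum of distinct lattices of covolume $1$. No two of these are homothetic, so the corresponding sum of classes is non-zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sepmult}]
Take $(c_h)$ from Lemma \ref{ring} and write
$$\sum_hc_h[r_0h]=\sum_Be_B[B],$$
where the $B$ are increasing affine maps in distinct classes and the integers $e_B$ are non-zero. Among them, let $B_*$ have the largest slope $s$. Define $\eta,\theta,\theta'$ by
$$B_*\eta=-\zeta,\qquad B_*\theta=d+\zeta,\qquad\theta'=\theta+T.$$
Here $\zeta>0$ is a small irrational number and $d$ is a large integer. The positive integer $T$ is chosen last, large and sufficiently divisible. Then $sT\in\Z$, and $(h,\eta,\theta,\theta')$ satisfies (M1) and (M2) whenever $c_h\neq0$.

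Our list consists of $c_h$ copies of this move when $c_h>0$, and of $|c_h|$ copies of its reverse when $c_h<0$. Since $\eta,\theta,\theta'$ are fixed, the effect of $(h,\eta,\theta,\theta')$ on $r$ depends only on $[rh]$. So the total effect on each $r\in R$ vanishes, at every order.

The total effect of order $1$ on $r_0$ is
$$\sum_Be_B\big(\langle W_1(B\eta,B\theta')\rangle-\langle W_1(B\eta,B\theta)\rangle\big).$$
We have $W_1(B_*\eta,B_*\theta')=d+sT$. Any other $B$ of slope $s$ is $B_*+b$ with $b\notin\Z$, and then $W_1(B\eta,B\theta')=d+sT-1$ for small $\zeta$. All the remaining digits in the sum either come from a smaller slope or do not depend on $T$. They are less than $d+sT$ for large $T$. Hence $\langle d+sT\rangle$ has coefficient $e_{B_*}\neq0$.
\end{proof}

\section{The modification of a seed}

We now carry out separating moves inside a typical number. For irrational $x,x'\in(0,1)$, the size of the modification is measured by
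$$D_n(x,x')=\sum_{\substack{i\leqslant n\\ a_i(x)\neq a_i(x')}}\big(1+\log a_i(x')\big).$$

\begin{proposition}\label{seed}
Let $S\subset\V$ be finite and $k\geqslant1$. Let $U\subset\V\setminus S$ be a non-empty set of classes, each of which can be separated from $S$ at order $k$. Let $0<\varepsilon\leqslant1/2$. Then for almost every $x\in(0,1)$ there is an irrational $x'\in(0,1)$ such that
\begin{enumerate}
\item[(a)] $D_n(x,x')\leqslant\varepsilon n$ for all $n\geqslant1$;
\item[(b)] $Mx'$ is $k$-normal for all $M\in S$;
\item[(c)] $Mx'$ is irregular for all $M\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Rounds.} For each $M\in U$, fix a separating list $\m_1,\dots,\m_\ell$, and a digit $d$ whose coefficient $e$ in $\sum_\nu\Delta_1(\m_\nu,M)$ is non-zero. Let $\kappa_\nu,w_\nu,a'_\nu$ be given by Proposition \ref{one} for $\m_\nu$, and let $C$ be the largest of the corresponding constants. States are taken modulo $N=N_{S\cup\{M\}}$.

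For each state $\kappa$, form a word $u_\kappa$ that contains disjoint copies of $w_1,\dots,w_\ell$, in this order. Choose the connecting words so that, when $u_\kappa$ is read from the state $\kappa$, the state at the middle of $w_\nu$ is $\kappa_\nu$. Append digits to make all the $u_\kappa$ equally long, and define good blocks as in Lemma \ref{good}.

A \emph{round} consists of the $\ell$ replacements in one good block, made from left to right. A replacement changes a digit by a multiple of $N$, so it changes no state. Therefore rounds can be made in any finite collection of good blocks, and Proposition \ref{one} applies to each replacement. With $c$ from Lemma \ref{good}, fix $0<\rho\leqslant c$ such that
\begin{equation}\label{rho}
\rho\sum_{\nu=1}^\ell(1+\log a'_\nu)\leqslant\frac\varepsilon2.
\end{equation}
The quantities $\ell,d,e,C,\rho$ depend on $M$, but not on the seed.

\emph{The seed.} Almost every $y\in(0,1)$ satisfies L\'evy's law, satisfies the conclusion of Lemma \ref{good} for every $M\in U$, and has a normal image under every element of $G$. Since $\Gamma$ is countable, for almost every $x$ these properties hold for all $y\in\Gamma x\cap(0,1)$. Fix such an $x$. The properties then hold for every number obtained from $x$ by changing finitely many digits.

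Let $(M_t)_{t\geqslant1}$ be a sequence in which each element of $U$ occurs infinitely often. Put $x^{(0)}=x$ and $n_0=0$. At stage $t$, write $y=x^{(t-1)}$ and use the quantities attached to $M_t$. As $M_ty$ is normal, there is an integer $m_t\geqslant t\ell$ such that
\begin{equation}\label{freq}
\Big|\frac{\tau_d(M_ty,m)}m-\mu(d)\Big|<\frac1t\qquad\text{for all }m\geqslant m_t.
\end{equation}
Choose an integer $n_t\geqslant\max\{m_t,2n_{t-1},C\}$ so large that:
\begin{enumerate}
\item[(1)] if an irrational $z\in(0,1)$ has the same first $n_t$ digits as $y$, then $Mz$ and $My$ have the same digits of index at most $\max\{m_t,10n_{t-1}\}$, for all $M\in S\cup\{M_1,\dots,M_t\}$;
\item[(2)] at least $\rho n_t$ good blocks of $y$ lie in $(n_t,2n_t]$;
\item[(3)] $\log q_{2n_t}(y)\leqslant5n_t/2$.
\end{enumerate}
Condition (1) can be met because each digit is locally constant at an irrational point. Make rounds, from left to right, in $\lfloor\rho n_t\rfloor$ of the blocks in (2), and call the result $x^{(t)}$. Let $x'$ be the limit of the $x^{(t)}$. It has the same first $n_{t+1}$ digits as $x^{(t)}$.

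\emph{Proof of} (a). Stage $t$ changes only places beyond $n_t$. By \eqref{rho}, it contributes at most $\varepsilon n_t/2$ to $D_n$. Since $n_{t+1}\geqslant2n_t$, we get
$$D_n(x,x')\leqslant\frac\varepsilon2\sum_{n_t<n}n_t\leqslant\varepsilon n.$$

\emph{Proof of} (b). Fix $M\in S$. Every replacement, at every stage, changes exactly one digit of the image under $M$. Let $j_1,j_2,\dots$ be the indices changed, in order. Parts (i) and (iii) of Proposition \ref{one} give $j_{\lambda+1}\geqslant j_\lambda+k$. So a block of length at most $k$ contains at most one changed index. Moreover, the words of length $2k-1$ centred at $j_\lambda$ in $Mx$ and in $Mx'$ are the two words in the effect of the corresponding move.

Let $|u|\leqslant k$. For a word $W$ of length $2k-1$, let $\phi_u\langle W\rangle$ be the number of occurrences of $u$ in $W$ that cover its middle place, and extend $\phi_u$ linearly. Up to an error of at most $2k$, the difference $\tau_u(Mx',n)-\tau_u(Mx,n)$ is the sum of $\phi_u(\Delta_k(\m,M))$ over the replacements with $j_\lambda\leqslant n$.

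By \eqref{sep}, complete rounds contribute nothing to this sum, and at most one round is incomplete. If that round belongs to stage $t$, then $n>m_t\geqslant t\ell$ by (1), so its contribution is at most $k\ell\leqslant kn/t$ in absolute value. Each stage makes finitely many changes, so this is $o(n)$. As $Mx$ is normal, $Mx'$ is $k$-normal.

\emph{Proof of} (c). Fix $M\in U$ and a stage $t$ with $M_t=M$. By \eqref{digit}, replacing a digit with $a'$ increases each $\log q_i$ by at most $\log(3a')\leqslant2(1+\log a')$. By (3) and \eqref{rho}, we therefore have $\log q_{2n_t}\leqslant3n_t$ throughout stage $t$. By Proposition \ref{one}(iv), all digits of $My$ changed at this stage have index at most $10n_t$. Consequently,
$$\tau_d(Mx^{(t)},10n_t)=\tau_d(My,10n_t)+e\lfloor\rho n_t\rfloor.$$
Apply (1) at stages $t$ and $t+1$. It shows that $Mx'$ has the same first $m_t$ digits as $My$, and the same first $10n_t$ digits as $Mx^{(t)}$. Letting $t\to\infty$ through the stages with $M_t=M$, we obtain from \eqref{freq} that
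$$\frac{\tau_d(Mx',m_t)}{m_t}\longrightarrow\mu(d),\qquad\frac{\tau_d(Mx',10n_t)}{10n_t}\longrightarrow\mu(d)+\frac{e\rho}{10}.$$
The two limits differ, so $Mx'$ is irregular.
\end{proof}

\section{The lower bound for the Hausdorff dimension}

Different seeds may lead to the same modified number. The following covering argument bounds the resulting loss of dimension.

\begin{proposition}\label{dim}
Let $X\subset(0,1)$ be a set of irrational numbers. Suppose that for every $0<\varepsilon\leqslant1/2$ and almost every $x\in(0,1)$, there is $x'\in X$ with $D_n(x,x')\leqslant\varepsilon n$ for all $n$. Then $\dim_HX=1$.
\end{proposition}

\begin{proof}
Fix $\varepsilon$, and put
$$H(\varepsilon)=-\varepsilon\log\varepsilon-(1-\varepsilon)\log(1-\varepsilon),\qquad\delta=3\varepsilon+H(\varepsilon).$$
The quantity $D_n$ also makes sense for two words of length $n$. We claim that for each word $w'=a'_1\cdots a'_n$,
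\begin{equation}\label{ball}
\sum_{w:\,D_n(w,w')\leqslant\varepsilon n}|I(w)|\leqslant2e^{\delta n}|I(w')|.
\end{equation}
Suppose that $w=a_1\cdots a_n$ differs from $w'$ exactly on the set of places $P$. By \eqref{cyl} and \eqref{digit},
$$|I(w)|\leqslant2|I(w')|\prod_{i\in P}\Big(\frac{3a'_i}{a_i}\Big)^2.$$
Sum this over the digits $a_i$ with $i\in P$, using $9\sum_aa^{-2}<e^3$ and $\sum_{i\in P}(1+\log a'_i)\leqslant\varepsilon n$. The result is at most $2e^{3\varepsilon n}|I(w')|$. Since $P$ has at most $\varepsilon n$ elements, there are at most $e^{H(\varepsilon)n}$ choices for $P$. This proves \eqref{ball}.

Take a countable cover of $X$ by intervals $J$ with $0<|J|<1$. For $x'\in X\cap J$, let $w'$ be the shortest prefix of its digit sequence with $|I(w')|\leqslant|J|$. By \eqref{cyl} and minimality,
$$|w'|\leqslant2+\log_2(1/|J|).$$
For a fixed $J$, none of these words is a proper prefix of another. Their cylinders have disjoint interiors, meet $J$ and have length at most $|J|$. So their total length is at most $3|J|$.

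By hypothesis, almost every $x$ lies in a cylinder $I(w)$ counted in \eqref{ball} for one of these words $w'$. Hence
$$1\leqslant6e^{2\delta}\sum_J|J|^{1-\delta/\log2}.$$
Thus $\dim_HX\geqslant1-\delta/\log2$. It remains to let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ consist of the classes of the elements of $R$, and let $U$ consist of the classes of the other positive rationals. By Proposition \ref{sepmult}, the hypothesis of Proposition \ref{seed} holds. So the set in the theorem satisfies the hypothesis of Proposition \ref{dim}.
\end{proof}

\section{Applications to M\"obius maps}

\subsection{Independence of the digit frequencies}
Propositions \ref{seed} and \ref{dim} apply to arbitrary classes. To prove Theorem \ref{mobius}, we only need separating moves of order $1$. We construct them by induction, using the following lemma.

\begin{lemma}\label{leaf}
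Let $F\subset\V$ be finite and non-empty. There exist $M\in F$ and $h\in G$ such that $Mh\in\Gamma$, and $B_{M'h}(0)\notin\Z$ for all $M'\in F\setminus\{M\}$.
\end{lemma}

\begin{proof}
If $B_{M'h}(0)\in\Z$, then $[M'h]$ contains a diagonal matrix. We shall rule this out using the following facts from \cite[Chapter II, Section 1]{Serre}. The homothety classes of lattices in $\Q_p^2$ are the vertices of a tree, on which $\GL_2(\Q_p)$ acts by automorphisms. Every vertex other than $\Z_p^2$ has a representative contained in $\Z_p^2$ but not in $p\Z_p^2$, and its reduction modulo $p$ is a line in $\mathbb{F}_p^2$. Two such vertices lie in the same branch at $\Z_p^2$ exactly when their lines agree. For a diagonal lattice, the line is spanned by $e_1$ or by $e_2$.

Let $p_1,\dots,p_m$ be the primes dividing $N_F$, and put $F_0=F$. Given $F_{i-1}$, consider the finite subtree spanned by its completions at $p_i$. Choose a leaf of this subtree, or its only vertex. Let $F_i$ consist of the elements of $F_{i-1}$ lying at the chosen vertex. Two lattices that are homothetic at every prime are homothetic over $\Q$. So $F_m$ has a single element $M$.

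Apply $M^{-1}$ on the right, so that the lattice of $M$ becomes $\Z^2$. At $p_i$, all elements of $F_{i-1}\setminus F_i$ then lie in one branch at $\Z_{p_i}^2$. The map $\SL_2(\Z)\to\prod_i\SL_2(\mathbb{F}_{p_i})$ is onto. Hence some $\gamma\in\SL_2(\Z)$ sends the line of this branch to the line spanned by $e_1+e_2$, for every $i$ with $F_i\neq F_{i-1}$. Put $h=M^{-1}\gamma$. Every $M'\neq M$ belongs to some $F_{i-1}\setminus F_i$, and then $\Z^2M'h$ is not diagonal at $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mobius}]
Let $M_0\notin S$ and put $F=S\cup\{M_0\}$. By repeated use of Lemma \ref{leaf}, we enumerate $F$ as $M_1,\dots,M_n$ and find $h_1,\dots,h_n\in G$ such that
$$M_ih_i\in\Gamma,\qquad B_{M_jh_i}(0)\notin\Z\quad\text{for }j>i.$$
Let $\mathcal{A}$ be the group generated by the vectors $\Delta(\m)=(\Delta_1(\m,M_j))_{1\leqslant j\leqslant n}$, where $\m$ runs over the $F$-moves. Moves can be reversed, so every element of $\mathcal{A}$ is the total effect of a list of moves. For integers $d\geqslant2$ and $T\geqslant1$, let $V_i(d,T)$ be the vector whose $i$-th coordinate is
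$$\langle d+T\rangle-\langle d+T-1\rangle-\langle d\rangle+\langle d-1\rangle$$
and whose other coordinates vanish.

We show by induction on $i$ that there are $d_i,T_i$ such that $V_i(d,T)\in\mathcal{A}$ for all $d\geqslant d_i$ and all positive multiples $T$ of $T_i$. Write $B_j=B_{M_jh_i}$, let $s_j$ be its slope, and take $B_i(t)=t$. Choose an irrational $\eta\in(-d-1,-d)$ and a small irrational $\zeta>0$. For large $d$ and sufficiently divisible $T$, the numbers $s_jT$ are integers and
$$\m_\pm=(h_i,\eta,\pm\zeta,\pm\zeta+T)$$
are $F$-moves. Their effects on $M_j$ are $\langle d_j^\pm+s_jT\rangle-\langle d_j^\pm\rangle$, where
$$d_j^\pm=\lfloor B_j(\pm\zeta)\rfloor-\lceil B_j\eta\rceil.$$
If $B_j(0)\notin\Z$, then $d_j^+=d_j^-$. Otherwise $d_j^+=d_j^-+1$. Since $d_i^+=d$, it follows that
$$\Delta(\m_+)-\Delta(\m_-)=V_i(d,T)+\sum_{\substack{j<i\\B_j(0)\in\Z}}V_j(d_j^+,s_jT).$$
For $j<i$, we have $d_j^+\geqslant d_j$ once $d$ is large, and $T_j$ divides $s_jT$ once $T$ is sufficiently divisible. The last sum then lies in $\mathcal{A}$, and hence so does $V_i(d,T)$. This completes the induction.

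Take the index $i$ for which $M_i=M_0$. A list of moves with total effect $V_i(d,T)$ separates $M_0$ from $S$ at order $1$. The theorem now follows from Proposition \ref{seed}, with $U=\V\setminus S$, and Proposition \ref{dim}. For its last assertion, let $S$ consist of the class of the identity.
\end{proof}

\subsection{A relation forced by blocks of length three}
We describe the digits of $2x$, $x/2$ and $(x+1)/2$ taken together. The description is a symmetric form of Hurwitz's doubling rule.

\begin{proof}[Proof of Theorem \ref{relation}]
Let $M_1,M_2,M_3$ be the maps $2t$, $t/2$ and $(t+1)/2$. They represent the three classes of level $2$, and these classes are permuted by right multiplication by $\Gamma$. For the moment, let $x$ be any irrational number.

For a rational $v$ with denominator at least $2$, choose $g\in\Gamma$ with
$$g\infty=v,\qquad\eta:=g^{-1}\infty<\theta:=g^{-1}x.$$
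The interval $(\eta,\theta)$ is determined by $v$ up to an integer translation. By Lemma \ref{reduced}, for $d\geqslant1$ it contains exactly $d+1$ integers if and only if $v$ is a convergent of $x$ followed by the digit $d$. Each $M_\nu$ fixes $\infty$, so the interval attached to $M_\nu v$ and $M_\nu x$ is the image of $(\eta,\theta)$ under $B_{M_\nu g}$. The three maps $B_{M_\nu g}$ are $M_1,M_2,M_3$ in some order. We can thus list the digits that $v$ contributes to the three numbers $M_\nu x$ together, ignoring finitely many $v$.

If $(\eta,\theta)$ contains at least two integers, we may take $(\eta,\theta)=(\eta_i,\theta_i)$ for some $i$. The contribution is
\begin{equation}\label{first}
2a_i+\mathbf{1}_{a_{i-1}=1}+\mathbf{1}_{a_{i+1}=1},\qquad\lfloor a_i/2\rfloor,\qquad\lfloor(a_i-1)/2\rfloor,
\end{equation}
with zeros omitted.

If $(\eta,\theta)$ contains exactly one integer, we may suppose that $-1<\eta<0<\theta<1$. Applying Lemma \ref{reduced} to an integer translate of $(1/\eta,1/\theta)$, we see that these $v$ correspond bijectively to the pairs $(i,j)$ with $1\leqslant j<a_i$, through
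$$v=g_i(j),\qquad\eta=\frac1{\eta_i-j},\qquad\theta=\frac1{\theta_i-j}.$$
Only the map $2t$ can contribute. It gives the digit $\mathbf{1}_{j=1}+\mathbf{1}_{j=a_i-1}$, when this is non-zero. For a fixed $i$, we therefore get one digit $2$ if $a_i=2$, and two digits $1$ if $a_i\geqslant3$. Intervals containing no integer contribute nothing.

Let $f_d(a_{i-1},a_i,a_{i+1})$ be the number of digits equal to $d$ produced by the index $i$ in these two ways. Let $f(a_i)\leqslant5$ be the total number of digits it produces. Let $J_\nu(n)$ be the number of convergents $M_\nu v$ of $M_\nu x$ for which $v$ has denominator at most $q_n$. The denominators of $v$ and $M_\nu v$ differ by a factor of at most $2$, and denominators of convergents at least double every two steps. So these convergents are the first $J_\nu(n)$ ones, up to $O(1)$ exceptions. Hence
\begin{align*}
\sum_{\nu=1}^3\tau_d(M_\nu x,J_\nu(n))&=\sum_{i=2}^nf_d(a_{i-1},a_i,a_{i+1})+O(1),\\
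\sum_{\nu=1}^3J_\nu(n)&=\sum_{i=2}^nf(a_i)+O(1).
\end{align*}
In particular, $J_\nu(n)\leqslant5n+O(1)$ and $J_\nu(n+1)-J_\nu(n)=O(1)$. Up to an integer translation, $x$ is itself one of the three images of $M_\nu x$. The same bound applied to $M_\nu x$ gives $n\leqslant5J_\nu(n)+O(1)$.

Now let $x$ be $3$-normal. By \eqref{first} and the description following it, $f_d$ and $f$ are finite linear combinations of a constant and of indicators of blocks of length at most $3$. So the two sums are $\alpha_dn+o(n)$ and $\alpha n+o(n)$, with constants $\alpha_d,\alpha$ independent of $x$. Taking a number for which $x$ and all three images are normal, we find that $\alpha_d=\mu(d)\alpha$. Thus every $3$-normal $x$ satisfies
$$\sum_{\nu=1}^3\Big(\tau_d(M_\nu x,J_\nu(n))-\mu(d)J_\nu(n)\Big)=o(n).$$
If two of the numbers $M_\nu x$ are simply normal, the corresponding two terms are $o(n)$, and so is the third. Since $J_\nu(n)$ is comparable to $n$ and has bounded increments, the third number is simply normal.
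\end{proof}

\end{document}
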